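\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}

\title{Is the R\'enyi subentropy concave in its order?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The R\'enyi subentropy $Q_q$ of a quantum state is the excess of the
R\'enyi entropy of its Husimi function over that of a pure state.
Mintert and \.Zyczkowski, who introduced it in 2003, conjectured that it
is non-decreasing and concave in the order $q$. We prove this conjecture.
More generally, we replace the Lebesgue measure on the simplex, which
enters the definition, by the Dirichlet measure with parameter $\theta$,
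and show that the conjecture holds for all spectra exactly when
$\theta\ge1$. Thus it is true over the complex numbers and the quaternions,
and false over the reals.

The main tool is a third-order counterpart of the classical moment
inequality of Berwald, Karlin--Proschan--Barlow and Borell. If $F$ is
integrable and $\ln F$ is concave with convex derivative, then
$$s\mapsto\ln\int_0^\infty F(x)\,\frac{x^{s-1}dx}{\Gamma(s)}$$
is also concave with convex derivative.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{On the dependence of entropy on its order}

In \cite{W}, A.~Wehrl studied the entropy of a quantum state through an
ordinary probability density on the phase space, the Husimi function.
For a system with $N$ levels, one may take the set of all pure states as
the phase space. The Husimi function of a density matrix $\rho$ is then
$\psi\mapsto\langle\psi,\rho\psi\rangle$. Let
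$\lambda=(\lambda_1,\dots,\lambda_N)$ be the spectrum of $\rho$. For a
uniformly distributed unit vector $\psi\in\mathbb C^N$, the value of the
Husimi function is distributed as $\langle\lambda,w\rangle=\sum\lambda_iw_i$,
where $w$ is uniform on the simplex $\{w_i\ge0,\ \sum w_i=1\}$.

F.~Mintert and K.~\.Zyczkowski \cite{MZ} compared the R\'enyi entropy of
this function with its value for a pure state. They called the difference
\begin{equation}\label{def}
Q_q(\lambda)=\frac{\ln\mu_q(\lambda)}{1-q},\qquad
\mu_q(\lambda)=\frac{\E\langle\lambda,w\rangle^q}{\E\,w_1^q},
\end{equation}
the \emph{R\'enyi subentropy} of order $q$. For distinct eigenvalues,
$$\mu_q(\lambda)=\sum_{i=1}^N
\frac{\lambda_i^{q+N-1}}{\prod_{j\ne i}(\lambda_i-\lambda_j)},$$
which is the complete symmetric function of real degree $q$. At $q=1$ the
quotient in (\ref{def}) is defined by continuity. It is then the
subentropy of Jozsa, Robb and Wootters \cite{JRW}, the exact lower bound
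for the accessible information of an ensemble of pure states with
average $\rho$.

The usual R\'enyi entropy decreases with its order. Mintert and
\.Zyczkowski conjectured \cite[Sect.~V]{MZ} that \emph{$Q_q(\lambda)$ is
non-decreasing and concave in $q$ for every $\lambda$}. The two halves of
the conjecture are of unequal difficulty. Monotonicity concerns the second
derivative of $\ln\mu_q$ and follows from a classical inequality for
log-concave functions. Concavity concerns the third derivative, whose sign
is not determined by log-concavity. We know of no earlier proof of
concavity, and it is the subject of this paper.

We treat a one-parameter family of such problems. Let $w$ in (\ref{def})
have the Dirichlet distribution with density proportional to
$\prod w_i^{\theta-1}$, where $\theta>0$. Denote the resulting quantities
by $\mu_q^\theta$ and $Q_q^\theta$; they are defined for $q>-\theta$. The
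values $\theta=\frac12,1,2$ correspond to real, complex and quaternionic
Hilbert spaces. The original case $\theta=1$ turns out to be the
critical one.

\subsection{What is done in this paper}

Section~2 recalls the classical second-order inequality, which serves as
our model. We prove it through a comparison lemma that will be needed
again, and then comment on earlier work.

In Sect.~3 we prove the third-order inequality. The exponentials, which
are extremal in the classical case, are replaced by Gaussian functions
restricted to the half-line. For these functions the required sign comes
from a Riccati equation.

Section~4 provides the functions to which the inequality is applied. We
show that the pair of conditions $(\ln f)''\le-\alpha/x^2$,
$(\ln f)'''\ge2\alpha/x^3$ is preserved by convolution. This section is
independent of the two preceding ones.

In Sect.~5 the parts are put together. \emph{We pass from the simplex to
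the cone over it and write $\mu_q^\theta$ as the integral of one fixed
function against the measure $x^{s-1}dx/\Gamma(s)$, $s=q+\theta$. The
convolution theorem gives the signs of the second and third derivatives of
its logarithm in $x$. The moment inequalities transfer these signs to the
variable $s$.}

The conclusions are as follows.
\begin{enumerate}
\item For $\theta\ge1$ and every mixed state, $Q_q^\theta$ is strictly
increasing and strictly concave on the whole half-line $q>-\theta$
(Theorem~\ref{main}). For $\theta=1$ this proves the conjecture.
\item For every $\theta<1$ both properties fail, already for $N=2$
(Theorem~\ref{main}).
\item The pattern does not continue: for $\theta=1$, the third derivative
of $Q_q$ can have either sign (Appendix~A.1).
\item The hypothesis of the third-order inequality is necessary if the
inequality is to survive multiplication by exponentials (Appendix~A.2).
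\end{enumerate}

\section{The classical model: normalized moments of log-concave
functions, with commentaries}

\subsection{The second-order inequality}

Consider the sigma-finite measures
$$dL_s=\frac{x^{s-1}dx}{\Gamma(s)},\qquad s>0,$$
on the half-line $(0,\infty)$.

\begin{definition}
A function $F=e^U$ on $(0,\infty)$ is \emph{admissible} if $U\in C^3$,
$U''\le0$ and $\int F\,dx<\infty$. For such a function, put
$$\Lambda_F(s)=\ln\int F\,dL_s .$$
\end{definition}

The graph of $U$ lies below a tangent of negative slope, so
$F(x)\le Ce^{-cx}$ for some $C,c>0$. Hence $\Lambda_F$ is smooth on
$(0,\infty)$, and we may differentiate under the integral sign. In
particular, $\Lambda_F''(s)+(\ln\Gamma)''(s)$ is the variance of $\ln x$
under the probability measure proportional to $F\,dL_s$. Therefore
\begin{equation}\label{var}
\Lambda_F''(s)>-(\ln\Gamma)''(s).
\end{equation}

A \emph{rescaling} of $F$ is a function $cF(x/r)$ with $c,r>0$. Rescaling
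adds $\ln c+s\ln r$ to $\Lambda_F$. It therefore lets us prescribe
$\Lambda_F$ and $\Lambda_F'$ at a given point without changing the higher
derivatives. We call the rescalings of $e^{-x}$ \emph{exponentials}. For
them $\Lambda_F$ is affine.

\begin{lemma}\label{comp}
Let $k\in\{2,3\}$, and let $F=e^U$ and $G=e^V$ be admissible, with
$(U-V)^{(k)}\ge0$. Suppose that at some point $s>0$ we have
$\Lambda_F^{(j)}(s)=\Lambda_G^{(j)}(s)$ for $0\le j<k$. Then either $F=G$
or $\Lambda_F^{(k)}(s)>\Lambda_G^{(k)}(s)$.
\end{lemma}

\begin{proof}
Put $I_j=\int(\ln x)^jx^{s-1}(F-G)\,dx$. This is the $j$th derivative of
$\Gamma\cdot(e^{\Lambda_F}-e^{\Lambda_G})$ at $s$. Thus $I_j=0$ for $j<k$,
and $I_k$ is a positive multiple of
$\Lambda_F^{(k)}(s)-\Lambda_G^{(k)}(s)$.

Let $H=U-V\not\equiv0$; this function has the same sign as $F-G$. Suppose
that $H$ takes nonzero values of alternating signs at $x_0<\dots<x_k$.
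The divided difference
$$\sum_{i=0}^k\frac{H(x_i)}{\prod_{j\ne i}(x_i-x_j)}$$
is nonnegative because $H^{(k)}\ge0$, and all its terms have the sign of
$H(x_k)$. So $H(x_k)>0$. It follows that the number $m$ of sign changes of
$H$ is at most $k$, and that the last sign is positive if $m=k$.

Choose points $z_1,\dots,z_m$ separating the intervals of weakly constant
sign, and let $\sigma=\pm1$ be the last sign. Then
$$\sigma\int\prod_{i=1}^m(\ln x-\ln z_i)\,x^{s-1}(F-G)\,dx>0 .$$
For $m<k$ the integral would vanish. Hence $m=k$, $\sigma=1$ and $I_k>0$.
\end{proof}

\begin{theorem}[classical; see \cite{KPB,Bo}]\label{second}
If $F$ is admissible and is not an exponential, then $\Lambda_F''(s)<0$
for all $s>0$.
\end{theorem}

\begin{proof}
Fix $s$ and take the exponential $E$ with $\Lambda_E(s)=\Lambda_F(s)$ and
$\Lambda_E'(s)=\Lambda_F'(s)$. Lemma~\ref{comp} with $k=2$, applied to the
pair $(E,F)$, gives $0=\Lambda_E''(s)>\Lambda_F''(s)$.
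\end{proof}

\subsection{Comments}

\paragraph{1.} We will see in Subsection~5.1 that $\ln\mu_q$ equals
$\Lambda_F(q+1)$ up to a constant, where $F$ is a convolution of
exponentials. Such a function is log-concave. So Theorem~\ref{second}
already gives the monotonicity half of the conjecture.

\paragraph{2.} To repeat the argument with $k=3$ we must match three
numbers, whereas the exponentials have only two parameters. We need a
larger family with $V'''=0$, which leads to the Gaussian functions. For
them $\Lambda$ is no longer affine, and the sign of $\Lambda'''$ has to be
found separately.

\paragraph{3.} A few words on the history. Inequalities of the type of
Theorem~\ref{second} go back to Berwald's work on concave functions
\cite{Be}. The log-concave case is due to Karlin, Proschan and Barlow
\cite{KPB}; see also Borell \cite{Bo}. Bobkov and Madiman \cite{BM} used it
as a bound for the variance of a logarithm. Counting sign changes, as in
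Lemma~\ref{comp}, is the standard method of the theory of Chebyshev systems
\cite{KS}.

\paragraph{4.} The closest earlier result on concavity that we know
belongs to queueing theory. For integer $k$, the ratio $\mu_{k-1}/\mu_k$ is
the throughput of a closed network with $k$ customers, and it is concave
in $k$ \cite{DEGS,SY}. It follows that the sequence $\ln\mu_k$ has
nonnegative third differences. Shanthikumar and Yao \cite{SY} proved
concavity of the throughput for arbitrary increasing concave service
rates. Their theorem is a discrete relative of the case $\alpha=0$ of
Theorem~\ref{conv} below. These results concern integer orders only. In
particular, they do not reach the subentropy $Q_1$, which is a derivative
with respect to the order.

\paragraph{5.} Later work on subentropy has mostly dealt with its
dependence on the state. Datta, Dorlas, Jozsa and Benatti \cite{DDJB}
proved that $Q_1\le-\ln\max\lambda_i$. They conjectured subadditivity and
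a bound for the guessing probability, and these conjectures were recently
settled in \cite{ZZM,P}. We do not use these results.

\section{The third-order inequality for the measures $L_s$}

\subsection{Gaussian functions on the half-line}

For $b\in\R$ let $G_b(x)=\exp(-bx-x^2/2)$, and write $\Lambda_b$ for
$\Lambda_{G_b}$. Primes on $\Lambda_b$ denote derivatives in $s$.

\begin{proposition}\label{gauss}
Fix $s>0$.
\begin{enumerate}
\item As $b$ runs over $\R$, the number $\Lambda_b''(s)$ takes every value
in the interval $\big(-(\ln\Gamma)''(s),\,0\big)$.
\item $\Lambda_b'''(s)>0$ for every $b\in\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. For $b>0$, a change of scale gives
\begin{equation}\label{large}
\Lambda_b(s)=-s\ln b+\varepsilon_b(s),\qquad
\varepsilon_b(s)=\ln\int e^{-x-x^2/(2b^2)}\,dL_s .
\end{equation}
By dominated convergence, $\varepsilon_b$ and all its derivatives in $s$
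tend to zero as $b\to+\infty$. In particular, $\Lambda_b''(s)\to0$ and
$\Lambda_b'''(s)\to0$.

For $b<0$ put $x=|b|t$. The measure $G_b\,dL_s$ becomes proportional to
$$t^{s-1}\exp\{-b^2(t-1)^2/2\}\,dt.$$
As $b\to-\infty$, its total mass is of order $1/|b|$, while the integral
of $(\ln t)^2$ outside any neighborhood of $t=1$ is exponentially small.
So the variance of $\ln x$ tends to zero, that is,
$\Lambda_b''(s)\to-(\ln\Gamma)''(s)$. The first assertion follows by
continuity in $b$.

2. Let $M(s)=\int x^{s-1}G_b\,dx$. Integration by parts gives
$sM(s)=bM(s+1)+M(s+2)$. For $u(s,b)=M(s)/\Gamma(s)=e^{\Lambda_b(s)}$ this
means that
$$\partial_b^2u-b\,\partial_bu=su.$$
Hence $p=-\partial_b\ln u$ satisfies the Riccati equation
$$\partial_bp=p^2+bp-s .$$
Put $p_j=\partial_s^jp$ and $\omega=u^2e^{-b^2/2}$, so that
$\partial_b\omega=-(2p+b)\omega$. Differentiating the Riccati equation
once, twice and three times in $s$, we obtain
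\begin{equation}\label{ric}
\partial_b(\omega p_1)=-\omega,\qquad
\partial_b(\omega p_2)=2\omega p_1^2,\qquad
\partial_b(\omega p_3)=6\omega p_1p_2 .
\end{equation}
By (\ref{large}), for $b>0$ we have
$$p=\frac{M(s+1)}{M(s)}
=\frac sb\exp\{\varepsilon_b(s+1)-\varepsilon_b(s)\}.$$
Thus $\omega$ and all the $p_j$ tend to zero as $b\to+\infty$. Integrating
the equations (\ref{ric}) from $b$ to $+\infty$, we find in turn that
$p_1>0$, $p_2<0$ and $p_3>0$ for all $b$.

Finally, $\partial_b\Lambda_b'''(s)=-p_3<0$, and $\Lambda_b'''(s)\to0$ as
$b\to+\infty$. Therefore $\Lambda_b'''(s)>0$.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{third}
Let $F=e^U$ be admissible, with $U'''\ge0$. If $F$ is not an exponential,
then
$$\Lambda_F''(s)<0<\Lambda_F'''(s)\qquad\text{for all }s>0.$$
\end{theorem}

\begin{proof}
Fix $s$. By (\ref{var}) and Theorem~\ref{second},
$-(\ln\Gamma)''(s)<\Lambda_F''(s)<0$. Proposition~\ref{gauss} gives $b$
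with $\Lambda_b''(s)=\Lambda_F''(s)$. Take the rescaling $G=e^V$ of $G_b$
for which also $\Lambda_G(s)=\Lambda_F(s)$ and
$\Lambda_G'(s)=\Lambda_F'(s)$. Since $V$ is quadratic, $(U-V)'''\ge0$.
Lemma~\ref{comp} with $k=3$ yields
$$\Lambda_F'''(s)\ge\Lambda_G'''(s)=\Lambda_b'''(s)>0.\qedhere$$
\end{proof}

\section{Classes of functions closed under convolution}

\subsection{The classes ${\cal K}_\alpha$}

\begin{definition}
Let $\alpha\ge0$. The class ${\cal K}_\alpha$ consists of the functions
$f(x)=x^ah(x)$, with $a\ge0$ and $h$ positive and infinitely
differentiable on $[0,\infty)$, such that
$$(\ln f)''\le-\frac{\alpha}{x^2},\qquad
(\ln f)'''\ge\frac{2\alpha}{x^3}\qquad(x>0).$$
\end{definition}

The two inequalities say that $\ln(x^{-\alpha}f)$ is concave with convex
derivative. The functions $x^\alpha e^{-cx}$ satisfy both with equality.

\begin{theorem}\label{conv}
If $f_1,f_2\in{\cal K}_\alpha$, then the convolution
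$f(x)=\int_0^xf_1(y)f_2(x-y)\,dy$ belongs to ${\cal K}_\alpha$.
\end{theorem}

The proof occupies the rest of this section. Write
$f_i=x^{a_i}h_i=e^{U_i}$ and $f=e^U$. The substitution $y=xt$ gives
\begin{equation}\label{form}
f(x)=x^{a_1+a_2+1}\int_0^1t^{a_1}(1-t)^{a_2}h_1(xt)\,h_2(x-xt)\,dt,
\end{equation}
so $f$ has the required form. It remains to estimate $U''$ and $U'''$.
Below, $U$ is always evaluated at $x$, $U_1$ at $y$, and $U_2$ at $z=x-y$.
Letter subscripts denote partial derivatives.

\subsection{The velocity of the conditional distribution}

For $x>0$ consider the probability density $\pi$ on $(0,x)$ and its
distribution function $\Pi$:
$$\pi(x,y)=\frac{f_1(y)f_2(z)}{f(x)},\qquad
\Pi(x,y)=\int_0^y\pi(x,\eta)\,d\eta .$$
The density is bounded in $y$. Denote integration against it by
$\langle\cdot\rangle$. Put
$$v=-\frac{\Pi_x}{\pi},\qquad D=\partial_x+v\,\partial_y,\qquad A=Dv.$$
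Thus $v$ and $A$ are the velocity and the acceleration of a quantile as
$x$ grows.

We first check the behavior at the endpoints. Call a function
\emph{regular} if, in the coordinates $x$ and $t=y/x$, it is smooth on
$(0,\infty)\times[0,1]$.

\begin{lemma}\label{reg}
The functions $v$, $v/y$, $(1-v)/z$ and $A$ are regular. We have $v=0$ at
$y=0$, $v=1$ at $y=x$, and $A=0$ at both endpoints. For every regular
function $\Phi$,
\begin{equation}\label{transport}
\frac{d}{dx}\langle\Phi\rangle=\langle D\Phi\rangle .
\end{equation}
\end{lemma}

\begin{proof}
In this proof we use the coordinates $(x,t)$. Let $P(x,t)=\Pi(x,xt)$. Then
$P_t=t^{a_1}(1-t)^{a_2}k(x,t)$ with $k$ regular and positive. Since
$P(x,0)=0$ and $P(x,1)=1$,
$$P_x=\int_0^t\tau^{a_1}(1-\tau)^{a_2}k_x(x,\tau)\,d\tau
=-\int_t^1\tau^{a_1}(1-\tau)^{a_2}k_x(x,\tau)\,d\tau .$$
The substitution $\tau=t\sigma$ shows that, near $t=0$, the function $P_x$
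is $t^{a_1+1}$ times a smooth function. In the same way, near $t=1$ it is
$(1-t)^{a_2+1}$ times a smooth function. Hence $P_x/P_t=t(1-t)g$ with $g$
regular. By the chain rule,
$$v=t-x\,t(1-t)g,\qquad D=\partial_x-t(1-t)g\,\partial_t .$$
This gives the assertions about $v$ and $A$.

Finally, $P_x$ vanishes at $t=0$ and $t=1$. Integration by parts gives
$$\frac d{dx}\int_0^1\Phi P_t\,dt=\int_0^1(\Phi_xP_t-\Phi_tP_x)\,dt
=\int_0^1(D\Phi)P_t\,dt.\qedhere$$
\end{proof}

\subsection{Formulas for the second and third derivatives}

The first formula below is a version of the identity behind the
variational formula of Ball, Barthe and Naor \cite{BBN} for the second
logarithmic derivative of a marginal. We also need the next derivative.

\begin{proposition}\label{deriv}
We have
\begin{align}
U''&=\big\langle-v_y^2+v^2U_1''+(1-v)^2U_2''\big\rangle,\label{U2}\\
U'''&=\big\langle2v_y^3+v^3U_1'''+(1-v)^3U_2'''\big\rangle.\label{U3}
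\end{align}
Moreover, for $0<y<x$,
\begin{equation}\label{SL}
(\pi v_y)_y=\pi R,\qquad\text{where}\quad R=(1-v)U_2''-vU_1''.
\end{equation}
\end{proposition}

\begin{proof}
By the definition of $v$ we have $\pi_x+(v\pi)_y=0$, that is,
$D\ln\pi=-v_y$. Since $Dy=v$ and $Dz=1-v$, this reads
\begin{equation}\label{U1}
U'=v_y+vU_1'+(1-v)U_2' .
\end{equation}
Differentiating in $y$ and using $\pi_y/\pi=U_1'-U_2'$, we get (\ref{SL}).

Let $\Psi$ be the expression in brackets in (\ref{U2}). It is regular by
Lemma~\ref{reg}, because $y^2U_1''$ and $z^2U_2''$ are regular. Apply $D$
to (\ref{U1}). Since $D(v_y)=A_y-v_y^2$, we obtain
$$U''=\Psi+A_y+A(U_1'-U_2')=\Psi+\frac{(A\pi)_y}{\pi}.$$
The last term has mean zero because $A$ vanishes at the endpoints. This
proves (\ref{U2}).

By (\ref{transport}), $U'''=\langle D\Psi\rangle$, and
$$D\Psi=2v_y^3+v^3U_1'''+(1-v)^3U_2'''-2(v_yA_y+AR).$$
By (\ref{SL}), $\pi\cdot(v_yA_y+AR)=(A\pi v_y)_y$. So the last term again
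has mean zero, and (\ref{U3}) follows.
\end{proof}

\subsection{Monotonicity of the velocity, and the end of the proof}

The bounds $0\le v\le1$ in the next lemma are the infinitesimal form of
Efron's monotonicity theorem \cite{Ef}. The hypothesis on the third
derivatives is used to obtain $v_y\ge0$.

\begin{lemma}\label{mono}
We have $0\le v\le1$ and $v_y\ge0$.
\end{lemma}

\begin{proof}
Fix $x$. Put $J=\pi v_y$, $c_1(y)=-U_1''(y)$ and $c_2(y)=-U_2''(x-y)$.
Both $c_1$ and $c_2$ are nonnegative. Since $U_i'''\ge0$, the function
$c_1$ is non-increasing and $c_2$ is non-decreasing. Equation (\ref{SL})
takes the form
$$J_y=\pi R,\qquad R=c_1v-c_2(1-v).$$

Suppose that $v<0$ somewhere, and take a maximal open interval on which
this holds. Then $v=0$ at both of its ends. So inside the interval $J$
takes a negative value and, further to the right, a positive one. But
$R\le0$ there, so $J$ is non-increasing, a contradiction. Likewise, on a
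maximal interval where $v>1$, the function $J$ would take a positive and
then a negative value, although $R\ge0$. Hence $0\le v\le1$. In
particular, $v_y\ge0$ at $y=0$ and at $y=x$.

Now take a maximal open interval on which $v_y<0$, if there is one. By
continuity and the preceding remark, $v_y=0$ at both of its ends. Thus $J$
vanishes at the ends and is negative inside. Therefore $J_y$, and with it
$R$, takes a negative value and, further to the right, a positive one.

On this interval, however, $c_1v$ is a product of nonnegative
non-increasing functions, and $c_2(1-v)$ is a product of nonnegative
non-decreasing functions. So $R$ is non-increasing, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}]
The numbers $v/y$ and $(1-v)/z$ are nonnegative. Their average with
weights $y/x$ and $z/x$ equals $1/x$, so the larger of them is at least
$1/x$. Proposition~\ref{deriv} and Lemma~\ref{mono} now give
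$$U''\le-\alpha\Big\langle\frac{v^2}{y^2}+\frac{(1-v)^2}{z^2}\Big\rangle
\le-\frac{\alpha}{x^2},\qquad
U'''\ge2\alpha\Big\langle\frac{v^3}{y^3}+\frac{(1-v)^3}{z^3}\Big\rangle
\ge\frac{2\alpha}{x^3}.$$
Together with (\ref{form}), this shows that $f\in{\cal K}_\alpha$.
\end{proof}

\section{Properties of the R\'enyi subentropy}

\subsection{From the simplex to the cone}

We use two properties of the product measure $L_\theta^{\otimes N}$ on the
cone $\R_+^N$. In the coordinates $y=tw$, $t=\sum y_i$, it is the product
of $L_{N\theta}$ and the Dirichlet measure. Under a positive diagonal
matrix it is multiplied by a constant. Both facts are elementary changes
of variables; see Vershik \cite[Sects.~4, 5.2]{V} for this sigma-finite
form of the passage to the cone.

Multiply the numerator and the denominator of $\mu_q^\theta$ by
$\int t^qe^{-t}dL_{N\theta}$. By the first property,
\begin{equation}\label{cone}
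\mu_q^\theta(\lambda)=\frac{\Gamma(\theta)}{\Gamma(q+\theta)}
\int\langle\lambda,y\rangle^qe^{-\sum y_i}\,dL_\theta^{\otimes N}
=\frac{\E\,(\sum\lambda_i\xi_i)^q}{\E\,\xi_1^q},
\end{equation}
where the $\xi_i$ are independent gamma variables of shape $\theta$. Zero
eigenvalues drop out of this formula. Let $\lambda_1,\dots,\lambda_r$ be
the positive ones. We substitute $y_i\mapsto y_i/\lambda_i$, use the
second property, and integrate over the level sets $\sum y_i=x$. This
gives the following.

\begin{proposition}\label{repr}
Let $f_i(x)=x^{\theta-1}e^{-x/\lambda_i}$ and
$F=x^{1-\theta}\,(f_1*\dots*f_r)$. There is a constant $c>0$, independent
of $q$, such that
$$\mu_q^\theta(\lambda)=c\int F\,dL_{q+\theta},\qquad q>-\theta .$$
\end{proposition}

\subsection{Concavity and the critical value of $\theta$}

For a pure state ($r=1$) we have $Q_q^\theta\equiv0$. The remaining states
are covered by our main theorem.

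\begin{theorem}\label{main}
\begin{enumerate}
\item Let $\theta\ge1$, and let the probability vector $\lambda$ have at
least two positive entries. Then for all $q>-\theta$,
$$\frac{d}{dq}\,Q_q^\theta(\lambda)>0,\qquad
\frac{d^2}{dq^2}\,Q_q^\theta(\lambda)<0 .$$
In particular, the Mintert--\.Zyczkowski conjecture is true.
\item Let $0<\theta<1$ and $\lambda=(1-\varepsilon,\varepsilon)$, where
$0<\varepsilon<(1-\theta)/2$. Then $Q_q^\theta(\lambda)$ is neither
non-decreasing nor concave on $[2,\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. The functions $f_i$ belong to ${\cal K}_{\theta-1}$. By
Theorem~\ref{conv}, so does their convolution $f$. Hence $F=x^{1-\theta}f$
satisfies $(\ln F)''\le0$ and $(\ln F)'''\ge0$.

By (\ref{form}), $F$ is $x^{(r-1)\theta}$ times a function continuous on
$[0,\infty)$. Since $r\ge2$, it tends to zero at the origin, so it is not
an exponential. It is integrable because $f$ is integrable and $F\le f$
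for $x\ge1$. Thus Theorem~\ref{third} applies to $F$.

By Proposition~\ref{repr}, the function $\ell(q)=\ln\mu_q^\theta(\lambda)$
equals $\Lambda_F(q+\theta)$ up to a constant. Therefore
\begin{equation}\label{ell}
\ell''(q)<0<\ell'''(q),\qquad q>-\theta .
\end{equation}
Since $\ell(1)=0$, for all $q>-\theta$, including $q=1$, we have
$$Q_q^\theta=-\int_0^1\ell'\big(1+t(q-1)\big)\,dt.$$
Consequently,
\begin{equation}\label{Qj}
\frac{d^j}{dq^j}\,Q_q^\theta
=-\int_0^1t^j\,\ell^{(j+1)}\big(1+t(q-1)\big)\,dt .
\end{equation}
The cases $j=1,2$, together with (\ref{ell}), give the assertion.

2. Let $\lambda_1$ be the largest entry of $\lambda$. Then
$\lambda_1w_1\le\langle\lambda,w\rangle\le\lambda_1$, and
$$\E\,w_1^q=\frac{\Gamma(q+\theta)\Gamma(N\theta)}
{\Gamma(\theta)\Gamma(q+N\theta)}$$
decays like a power of $q$. So for every $\theta$ and $\lambda$,
\begin{equation}\label{inf}
\lim_{q\to\infty}Q_q^\theta(\lambda)=-\ln\max_i\lambda_i .
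\end{equation}
For $\lambda=(1-\varepsilon,\varepsilon)$, formula (\ref{cone}) gives
$$\mu_2^\theta=\frac{\theta+\sum\lambda_i^2}{\theta+1}
=1-\frac{2\varepsilon(1-\varepsilon)}{1+\theta}<1-\varepsilon,$$
because $2(1-\varepsilon)>1+\theta$. Thus $Q_2^\theta$ exceeds the limit
(\ref{inf}), and $Q_q^\theta$ is not non-decreasing on $[2,\infty)$. A
concave function on this half-line with a finite limit at infinity would
be non-decreasing. So concavity fails as well.
\end{proof}

\subsection{Comparison of different orders}

Return to $\theta=1$. We have $Q_0=0$, and by (\ref{cone}),
$$Q_2=\ln\frac{2}{1+\tr\rho^2},\qquad
Q_3=\frac12\ln\frac{6}{1+3\tr\rho^2+2\tr\rho^3}.$$
Theorem~\ref{main} and (\ref{inf}) give the following inequalities.

\begin{corollary}
For every mixed state and all $0<p<q$,
$$\frac pq\,Q_q<Q_p<Q_q<-\ln\max_i\lambda_i .$$
The subentropy satisfies $\ \frac12Q_2<Q_1<2Q_2-Q_3$.
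\end{corollary}

Thus R\'enyi subentropies of any two finite positive orders are
comparable, with constants that depend neither on the state nor on the
dimension.

\subsection{States of infinite rank}

The last expression in (\ref{cone}) does not involve $N$. It defines
$\mu_q^\theta$, and hence $Q_q^\theta$, for any sequence $\lambda_i\ge0$
with sum one.

\begin{corollary}
For $\theta\ge1$ and every such sequence, $Q_q^\theta(\lambda)$ is
non-decreasing and concave on $(-\theta,\infty)$.
\end{corollary}

\begin{proof}
Assume that $\lambda_1>0$. Let $X_n=\sum_{i\le n}\lambda_i\xi_i$ and
$X=\lim X_n$. By Minkowski's inequality, $X$ has finite moments of all
positive orders. For $q\ge0$ we have $\E X_n^q\to\E X^q$ by monotone
convergence. For $-\theta<q<0$ the same holds by dominated convergence,
with the majorant $(\lambda_1\xi_1)^q$.

Hence, for $q\ne1$, the value $Q_q^\theta(\lambda)$ is the limit of the
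values for the normalized truncations of $\lambda$. Monotonicity and
concavity pass to the limit, and extend to $q=1$ by continuity.
\end{proof}

\appendix
\section{Appendix}

In both parts of the appendix we use third differences
$$\varphi(x+3\delta)-3\varphi(x+2\delta)+3\varphi(x+\delta)-\varphi(x),
\qquad\delta>0.$$
Their nonnegativity is preserved by pointwise limits. For $\varphi\in C^1$
it is equivalent to the convexity of $\varphi'$.

\subsection{On the next derivative of the R\'enyi subentropy}

One might expect the derivatives of $Q_q$ to keep alternating in sign. For
$\lambda=(\frac12,\frac12)$ they do, by (\ref{Qj}), since in this case
$\ell(q)=\ln(q+1)-q\ln2$. In general they do not.

\begin{proposition}
For $\theta=1$ there exist a finite probability vector $\lambda$ and $q>1$
such that $\frac{d^3}{dq^3}Q_q(\lambda)<0$.
\end{proposition}

\begin{proof}
Suppose not. Then, for every $\lambda$, the function $Q_q(\lambda)$ has
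nonnegative third differences on $(1,\infty)$. Fix $a>0$ and take
$$\lambda=\frac1{1+a}\Big(1,\frac an,\dots,\frac an\Big)$$
with $n$ equal entries. As $n\to\infty$, the sum $\sum\lambda_i\xi_i$
tends to $(\xi_1+a)/(1+a)$ in every $L^q$. So the limit function
$$Q^{[a]}(q)=\frac{q\ln(1+a)}{q-1}
-\frac1{q-1}\ln\frac{\E(\xi_1+a)^q}{\E\,\xi_1^q}$$
also has nonnegative third differences. For $q=a\tau$,
$$\frac{\E(\xi_1+a)^q}{\E\,\xi_1^q}
=\frac{\int_0^\infty\exp\{a(\tau\ln(1+t)-t)\}\,dt}
{\int_0^\infty\exp\{a(\tau\ln t-t)\}\,dt}.$$
Let $a\to\infty$. By Laplace's method, the logarithm of this ratio,
divided by $a$, tends to $\tau-\tau\ln\tau$ for $\tau\le1$ and to $1$ for
$\tau\ge1$. Therefore
$$Q^{[a]}(a\tau)-\ln a\ \longrightarrow\ \varphi(\tau)=
\begin{cases}\ln\tau-1,&0<\tau\le1,\\ -1/\tau,&\tau\ge1.\end{cases}$$
The function $\varphi$ is of class $C^1$, and $\varphi''$ jumps from $-1$
to $-2$ at $\tau=1$. So $\varphi'$ is not convex, a contradiction.
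\end{proof}

\subsection{On the hypothesis of the third-order inequality}

Multiplying $F$ by $e^{-bx}$, $b>0$, does not affect the hypotheses of
Theorem~\ref{third}. If this freedom is taken into account, the theorem has
a converse.

\begin{proposition}
Let $F=e^U$ be admissible, and let $F_b(x)=e^{-bx}F(x)$. Then $U'''\ge0$
if and only if $\Lambda_{F_b}'''\ge0$ on $(0,\infty)$ for all $b>0$.
\end{proposition}

\begin{proof}
One direction is Theorem~\ref{third}, together with the trivial case of
exponentials. For the other, let $\gamma_s$ be a gamma variable of shape
$s$. Then
$$\Lambda_{F_b}(bx)+bx\ln b=\ln\E\,F(\gamma_{bx}/b).$$
The left-hand side has nonnegative third differences in $x$. Since $F$ is
bounded and continuous, the law of large numbers shows that the right-hand
side tends to $U(x)$ as $b\to\infty$. Hence $U'$ is convex.
\end{proof}

For example, the log-concave function $\exp(-bx-x^3)$ violates the
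third-order inequality for some $b>0$. So the concavity in
Theorem~\ref{main} cannot be obtained by this route from the log-concavity
of $F$ alone.

\end{document}
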